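\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\mni}{\medskip\noindent}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\kp}{\kappa}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}

\title{Rational points over global function fields by Tsen's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starr and Xu proved that, over a global function field, the elementary obstruction is the only obstruction to a rational point for projective homogeneous varieties, for complete intersections of low degree, and for hypersurfaces of low degree in twisted Grassmannians. We give a short proof. For a homogeneous variety, the vectors of bounded degree on the universal torsor define a projective variety over the finite field of constants. Riemann--Roch and one explicit homotopy show that it has the mod $p$ cohomology of a point, so it has a rational point. For hypersurfaces in Grassmannians we also improve the degree bound.
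\end{abstract}

\maketitle

\section{Statement of the Theorem}

\mni
A variety with a rational point has vanishing elementary obstruction in the sense of Colliot-Th\'el\`ene and Sansuc, \cite{CTS}. Starr and Xu proved the converse over global function fields for four classes of varieties, \cite[Theorem 1.5]{SX}. Their result contains the Period-Index Theorem, the quasi-split case of Serre's ``Conjecture II'', and the $C_2$ property for these fields. They lift the variety to characteristic $0$, invoke the theory of rational simple connectedness, \cite{dJHS}, \cite{Zhu}, \cite{DeLand}, \cite{Findley}, resolve a space of sections, and apply a theorem of Esnault, \cite{Esnault}. We prove the same theorem without these tools and without class field theory.

\mni
We follow the method of Tsen and Lang: bound the poles of the unknowns and count solutions over the finite field. For a homogeneous variety there are too many equations for the Chevalley--Warning theorem. The new step is that the variety of solutions nevertheless has the mod $p$ cohomology of a point. Beyond Riemann--Roch and the structure theory of semisimple groups, the existence proof uses the trace formula mod $p$ and Steinberg's theorem for fields of dimension one.

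\begin{defn}\cite[Definitions 1.1, 1.2]{SX}
A projective morphism $f:X_T\to T$ satisfies the \emph{acyclic hypothesis} if it is flat and its geometric fibers are integral local complete intersections that are smooth in codimension $\leq 3$, are algebraically simply connected, and have $h^1(\OO)=h^2(\OO)=0$. Let $Q$ be the torus dual to $\Pic_{X_T/T}$. A $Q$-torsor on $X_T$ is \emph{universal} if its class in $R^1f_*Q=\mc{E}nd(\Pic_{X_T/T})$ is the identity. The elementary obstruction \emph{vanishes} if there is a universal torsor.
\end{defn}

\mni
If $f$ has a section, then the Leray spectral sequence gives a universal torsor. Over a field, pushing out a universal torsor along a character represents each geometric Picard class by an invertible sheaf over the field of definition of that class.

\mni
Let $F$ be a finite field of characteristic $p$, and let $k$ be the function field of a smooth, projective, geometrically connected $F$-curve. We consider the following projective $k$-schemes $X$, as specified in \cite[Hypotheses 3.9, 3.16, 3.19]{SX}.
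\begin{enumerate}
\item[Case 1.] $X\subset\PP^n_k$ is a complete intersection of degrees $d_1,\dots,d_b\geq 2$, with $d_1^2+\dots+d_b^2\leq n$.
\item[Case 2.] $X$ is a form of a Grassmannian $\Gr(\ell,m)$.
\item[Case 3.] $X$ is geometrically homogeneous for a smooth action of a linear algebraic group, i.e., it is a form of the quotient of a semisimple group by a smooth parabolic subgroup.
\item[Case 4.] $X$ is a hypersurface of Pl\"ucker degree $d$ in a form $A$ of $\Gr(\ell,m)$, with $(3\ell-1)d^2-d<m-4\ell-1$.
\end{enumerate}
A variety with a universal torsor that is only geometrically as in Case 1 is itself as in Case 1, since $\OO(1)$ descends to $k$. In Case 4 it makes no difference whether we ask for a universal torsor on $X$ or on $A$, since the same Brauer class obstructs the descent of $\OO(1)$ on both.

\mni
Let $R$ be a Henselian DVR with residue field $F$ and fraction field $K$ of characteristic $0$.

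\begin{defn}\cite[Definition 1.4]{SX}\label{defn-ext}
An \emph{integral extension} of $X$ over $R$ consists of projective morphisms $X_R\to C_R\to\Spec R$ as follows.
\begin{enumerate}
\item[(1)] $C_R$ is $R$-flat with connected geometric fibers. It is smooth along $C_K$ and at a generic point $\eta$ of $C_F$ with residue field $k$.
\item[(2)] $X_R\to C_R$ is flat over $\eta$, with fiber $X$.
\end{enumerate}
\end{defn}

\begin{thm}\cite[Theorem 1.5]{SX}\label{thm-main}
Let $X$ be as in one of Cases 1 to 4, and assume that it has a universal torsor. Then $X$ has a $k$-point. Moreover, $X$ has an integral extension over $R$ for which $X_K\to C_K$ satisfies the acyclic hypothesis and has a universal torsor.
\end{thm}

\mni
Section \ref{sec-points} produces the point, entirely in characteristic $p$. Section \ref{sec-ext} constructs the integral extension, which plays no part in finding the point.

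\begin{rmk}
The closest earlier results, besides \cite{SX}, are these.
\begin{enumerate}
\item[Case 1.] The existence of a point is Lang's theorem, \cite{Lang52}. We recall his argument in Proposition \ref{prop-Lang}.
\item[Case 2.] The classical route is the Brauer--Hasse--Noether theorem. Here this case is part of Case 3.
\item[Case 3.] Harder proved ``Conjecture II'' for $k$ and for all simply connected groups, \cite{Harder75}. We recover only the quasi-split case, as do Starr and Xu. Over $p$-adic and totally imaginary number fields, the analogue of Case 3 is deduced from the Galois cohomology of linear groups in \cite{BCS}. For function fields of surfaces see \cite{dJHS} and \cite{Zhu}.
\item[Case 4.] The inequality comes from Findley's thesis, \cite{Findley}. Proposition \ref{prop-Grass} gives a point whenever $m>\ell d^2$ and $m\neq 2\ell$. Starr and Xu report counterexamples with $m=\ell d^2$, \cite[Remark 1.6]{SX}.
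\end{enumerate}
\end{rmk}

\section{Quasimaps and Rational Points}\label{sec-points}

\mni
The idea of using the universal torsor to fix the line bundles of a section, and then finding a point on the resulting parameter space, comes from \cite{dJHS}, \cite{Zhu} and \cite{SX}. Our parameter spaces are a version of Drinfeld's spaces of quasimaps, \cite{FM}. We prove two facts about them. First, forgetting the coordinates attached to one simple root has very simple fibers. This is the geometry behind the functional equation of Eisenstein series, \cite{Harder74}, \cite{BG}. Second, each space can be contracted inside a larger one. This is an elementary counterpart of the contractibility of spaces of rational maps, due to Drinfeld and Gaitsgory, \cite{Gaitsgory}. No result of these papers is used.

\subsection{Cohomology mod $p$}

Let $\kp$ be an algebraic closure of $F$. For a projective $\kp$-scheme $Z$, write $H^*(Z)$ for \'etale cohomology with coefficients in $\FF_p$. Call $Z$ \emph{$p$-acyclic} if $H^0(Z)=\FF_p$ and the higher groups vanish. In particular, such a $Z$ is nonempty.

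\begin{lem}\label{lem-acyclic}
\begin{enumerate}
\item[(i)] A morphism of projective $\kp$-schemes whose closed fibers are $p$-acyclic induces an isomorphism on $H^*$.
\item[(ii)] The common zero locus in $\PP^n_\kp$ of forms whose degrees are positive and sum to at most $n$ is $p$-acyclic.
\item[(iii)] If $Z$ is a projective $F$-scheme and $Z_\kp$ is $p$-acyclic, then $\#Z(F)\equiv1\pmod p$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is proper base change. For $\PP^n$ itself, and for one hypersurface of degree $\leq n$, the cohomology of the structure sheaf is $\kp$ in degree $0$. So the Artin--Schreier sequence gives (ii) in these cases. For forms $f_1,\dots,f_r$ with $r\geq2$, the zero loci of $(f_1,\dots,f_{r-2},g)$ for $g=f_{r-1}$, $f_r$ and $f_{r-1}f_r$ are $p$-acyclic by induction. The third is the union of the first two, so their intersection is $p$-acyclic by Mayer--Vietoris. Part (iii) follows from the trace formula
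$$
\#Z(F)\equiv\sum_i(-1)^i\operatorname{Tr}\bigl(\operatorname{Frob}\mid H^i(Z_\kp)\bigr)\pmod p,
$$
valid for every proper $F$-scheme, \cite[Fonctions $L$ mod $\ell^n$ et modulo $p$]{SGA4h}, cf.\ \cite{Fulton}.
\end{proof}

\mni
By (i) and (ii), products of projective spaces are $p$-acyclic. Also, for a morphism $\PP^1\times Z\to Z'$, the restrictions to all slices $\{s\}\times Z$ induce the same map on $H^*$.

\subsection{Projective Homogeneous Spaces}

\begin{notat}
Fix $t\in k$ with $k/F(t)$ finite and separable. Let $k_s\supset\kp$ be a separable closure of $k$, let $L=k\kp$, and let $\Gamma=\Gal(k_s/L)\subset\Gamma_k=\Gal(k_s/k)$.

Let $L'\subset k_s$ be finite over $L$. Let $C'$ be its smooth projective curve over $\kp$, of genus $g$, and let $\infty$ be the polar divisor of $t$ on $C'$, of degree $e=[L':\kp(t)]$. A vector over $L'$ has \emph{degree $\leq N$} if its coordinates are sections of $\OO(N\infty)$. A subspace $W\subset (L')^n$ is the generic fiber of a unique subbundle $\mc{W}\subset\OO_{C'}^{n}$. Its \emph{height} $h(W)=-\deg(\mc W)/e$ is the Weil height of its Pl\"ucker point. Neither notion changes when $L'$ is enlarged. A nonzero vector of degree $\leq N$ spans a line of height $\leq N$. By Riemann--Roch,
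\begin{equation}\label{eq-RR}
\dim_\kp\{w\in W \text{ of degree}\leq N\}\ \geq\ e\bigl(N\dim W-h(W)\bigr)+(1-g)\dim W.
\end{equation}
\end{notat}

\begin{hyp}\label{hyp-hom}
$X$ is as in Case 3 and has a universal torsor.
\end{hyp}

\mni
By Demazure's theorem, \cite{Demazure}, $X$ is the variety of parabolic subgroups of some type in a semisimple $k$-group $G$, which we take simply connected. Since $L$ is a $C_1$ field, $G_L$ has a Borel subgroup, \cite[Theorem 1.9]{Steinberg}, \cite[8.6]{BS}. Hence every parabolic $L$-subgroup contains a Borel $L$-subgroup. The latter contains a maximal $L$-torus, and its unipotent radical is an affine space over $L$, \cite[\S\S18, 20, 21]{Borel}.

\mni
Let $\Delta$ be the set of simple roots, with its action of $\Gamma_k$, and let $\omega_\alpha$ be the fundamental weights. For $J\subset\Delta$, let $X_J$ be the variety of parabolic subgroups whose Picard group has basis $(\omega_\alpha)_{\alpha\in J}$. Thus $X_\Delta$ is the variety of Borel subgroups, $X_\emptyset$ is a point, and $X=X_{J_0}$ for a $\Gamma_k$-stable set $J_0$. For $\alpha\in J$, the linear system of $\omega_\alpha$ gives a morphism $\phi_\alpha$ from $X_J$ to the space of lines in a $G$-module $V_\alpha$ of highest weight $\omega_\alpha$. Together these embed $X_J$ in $\prod_{\alpha\in J}\PP(V_\alpha)$, \cite[II.8.5]{Jantzen}.

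\mni
Choose coordinates $V_\alpha=k_s^{n_\alpha}$ so that
\begin{equation}\label{eq-equiv}
\phi_{\gamma\alpha}(\gamma x)=\gamma\,\phi_\alpha(x)
\quad\text{for }(\gamma,\alpha)\in\Gamma\times\Delta
\text{ and for }(\gamma,\alpha)\in\Gamma_k\times J_0 .
\end{equation}
To do so, take one root $\alpha$ in each orbit, take an invertible sheaf of class $\omega_\alpha$ over the field of definition of $\alpha$, and conjugate a basis of its sections. For the $\Gamma$-orbits outside $J_0$ the sheaf exists because $X_\Delta(L)\neq\emptyset$. For the $\Gamma_k$-orbits in $J_0$ it comes from the universal torsor. This is the only use of the torsor.

\begin{defn}
For a $\Gamma$-orbit $I\subset\Delta$, let $V_I$ be the space of tuples $(v_\alpha)_{\alpha\in I}$ with $v_\alpha\in V_\alpha$ and $v_{\gamma\alpha}=\gamma v_\alpha$ for all $\gamma\in\Gamma$. Projection to one factor identifies $V_I$ with $L_\alpha^{n_\alpha}$, where $L_\alpha$ is the field of definition of $\alpha$ over $L$.

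A \emph{degree bound} is a $\Gamma$-invariant sum $\nu=\sum\nu_\alpha\alpha^\vee$ with integers $\nu_\alpha\geq0$. Degree bounds are ordered coefficientwise. Let $V_I(\nu)\subset V_I$ be the finite-dimensional $\kp$-space of vectors of degree $\leq\nu_\alpha$, $\alpha\in I$. For $\Gamma$-stable $J$, the space of \emph{quasimaps} is
$$
Z_J(\nu)=\Bigl\{v\in\prod_{I\subset J}\PP_\kp\bigl(V_I(\nu)\bigr)\ :\ ([v_\alpha])_{\alpha\in J}\in X_J\Bigr\}.
$$
\end{defn}

\mni
Expanding the equations of $X_J$ in a $\kp$-basis of $k_s$ shows that $Z_J(\nu)$ is closed. We give it the reduced structure. Each of its $\kp$-points determines an $L$-point of $X_J$. There are projections $Z_{J'}(\nu)\to Z_J(\nu)$ for $J\subset J'$, and inclusions $Z_J(\nu)\subset Z_J(\nu')$ for $\nu\leq\nu'$.

\begin{lem}\label{lem-fiber}
There is a constant $c_0$ with the following property. If $I$ is a $\Gamma$-orbit, $\alpha\in I$, and $\langle\alpha,\nu\rangle\geq c_0$, then every closed fiber of $Z_\Delta(\nu)\to Z_{\Delta\setminus I}(\nu)$ is $p$-acyclic.
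\end{lem}

\begin{proof}
Let $z$ be a $\kp$-point of $Z_{\Delta\setminus I}(\nu)$, and let $x\in X_{\Delta\setminus I}(L)$ be the point it determines. Then $h(\phi_\beta(x))\leq\nu_\beta$ for $\beta\notin I$. Put $e=[L_\alpha:\kp(t)]$. The letter $c$ denotes constants independent of $\nu$ and $z$.

\mni
\emph{Suppose that no two roots of $I$ are adjacent.} The fiber of $X_\Delta$ over $x$ is geometrically a product of projective lines indexed by $I$. The map $\phi_\alpha$ projects it to the factor $\alpha$ and embeds that factor as a line $\PP(W)$, where $W\subset L_\alpha^{n_\alpha}=V_I$ is a plane. So the fiber over $z$ is the projective space $\PP_\kp(W\cap V_I(\nu))$, and we need only see that it is nonempty.

The plane $W$ is stable under the parabolic subgroup $x$ and has weights $\omega_\alpha$ and $\omega_\alpha-\alpha$. Thus $x\mapsto W$ is an equivariant morphism from $X_{\Delta\setminus I}$ to a Grassmannian, and the Pl\"ucker class pulls back to
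$$
2\omega_\alpha-\alpha=\sum_{\beta\notin I}\bigl(-\langle\alpha,\beta^\vee\rangle\bigr)\,\omega_\beta .
$$
The coefficients are nonnegative. Weil heights are functorial and additive in the divisor class up to bounded functions, \cite[Chapter 4]{Lang83}, so
$$
h(W)\leq-\sum_{\beta\notin I}\langle\alpha,\beta^\vee\rangle\nu_\beta+c=2\nu_\alpha-\langle\alpha,\nu\rangle+c .
$$
By \eqref{eq-RR}, $\dim_\kp W\cap V_I(\nu)\geq e\langle\alpha,\nu\rangle-c$, which is positive for large $c_0$.

\mni
\emph{Suppose that two roots of $I$ are adjacent.} They are then the middle roots of a component $A_{2n}$. The corresponding factor of $G_L$ is $R_{L'/L}\mathrm{SU}(\psi)$, where $L_\alpha/L'$ is quadratic and $\psi(y,y')=\sum_j y_j\overline{y'}_{2n+2-j}$ on $L_\alpha^{2n+1}$. Its Borel $L$-subgroups are the flags $E_1\subset\dots\subset E_n$ of totally isotropic subspaces. We may take $V_I\cong\bigwedge^nL_\alpha^{2n+1}$, with $\phi_\alpha$ giving the line $\bigwedge^nE_n$. The point $x$ specifies the flag up to $E=E_{n-1}$. If $\beta$ is the neighbor of $\alpha$ outside $I$, then $h(E)\leq\nu_\beta+c$ and $\langle\alpha,\nu\rangle=\nu_\alpha-\nu_\beta$. For $n=1$, read $\nu_\beta=0$.

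A generator of $\det E$ identifies $E^\perp/E$ with a subspace $W\subset V_I$. The fiber over $z$ is the locus $\psi(y,y)=0$ in $\PP_\kp(S)$, where $S=W\cap V_I(\nu)$. On the curve of $L_\alpha$, extend $E$ to a subbundle $\mc E\subset\OO^{2n+1}$. The bundle $\mc H=\mc E^\perp/\mc E$ has rank $3$, and has degree $0$ because $\psi$ is perfect on it. Write $\det\mc E\otimes\OO(\nu_\alpha\infty)=\OO(D)$ using the chosen generator, and put
$$
u=\deg D=e(\nu_\alpha-h(E))\geq e\langle\alpha,\nu\rangle-c .
$$
Our coordinates on $V_I$ differ from the standard ones by a fixed matrix. So for a fixed effective divisor $D_0$,
$$
H^0(\mc H(D-D_0))\subset S\subset H^0(\mc H(D+D_0)).
$$
The first inclusion gives $\dim S\geq3u-c$. By the second, for $y\in S$ the function $\psi(y,y)\in L'$ has poles bounded by the pushforward of $D+D_0$ to the curve of $L'$. Hence it lies in a $\kp$-space of dimension $\leq u+c$ that does not depend on $y$. The fiber is therefore cut out of $\PP_\kp(S)$ by at most $u+c$ quadrics. For large $c_0$ we have $2(u+c)<3u-c$, and Lemma \ref{lem-acyclic}(ii) applies.
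\end{proof}

\begin{notat}
For a $\kp$-point $z$ of $Z_J(\nu)$ and for $\nu'\geq\nu$, let $\Phi(\nu')$ be the reduced fiber over $z$ of $Z_\Delta(\nu')\to Z_J(\nu')$. Let $\rho$ be the sum of the positive coroots. It is a $\Gamma_k$-invariant degree bound with positive coefficients, and $\langle\alpha,\rho\rangle=2$ for all $\alpha\in\Delta$.
\end{notat}

\begin{lem}\label{lem-contract}
Fix $\nu$ and $z$. If all coefficients of $\nu'$ are large enough, then $\Phi(\nu')$ contains a nonempty product $\Pi$ of projective spaces such that the restriction map $H^*(\Phi(\nu'))\to H^*(\Phi(\nu))$ factors through $H^*(\Pi)$.
\end{lem}

\begin{proof}
Let $P$ be the parabolic $L$-subgroup determined by $z$. Choose over $L$ a maximal torus and a Borel subgroup $T\subset B\subset P$. Let $U$ be the unipotent radical of $B$, and let $B^-$ be the opposite Borel subgroup. Let $\lambda_\alpha$ be the highest weight coordinate on $V_\alpha$, chosen $\Gamma$-equivariantly, and put $\delta(v)=\prod_{\alpha\notin J}\lambda_\alpha(v_\alpha)$.

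\mni
\emph{We may choose $T$ so that $\delta(v)\neq0$ for every $\kp$-point $v$ of $\Phi(\nu)$.} For each such $v$, the open set $\{g\in G:\delta(gv)\neq0\}$ is nonempty and stable under left multiplication by $B^-$. It meets the dense set $B^-U$, so it meets $U$. Thus $u\mapsto\delta(uv)$ is a nonzero polynomial on $U\cong\mathbb A^q_L$. As $v$ varies, these polynomials have bounded degree, and their coefficients stay in one finite-dimensional $\kp$-subspace of $L$. At a fixed pole of $t$, the nonzero elements of that subspace have bounded order. Take $u=(t^M,t^{M^2},\dots,t^{M^q})$ with $M$ large. Then the nonzero terms of each $\delta(uv)$ have distinct orders at that pole, so $\delta(uv)\neq0$ for all $v$ at once. Replace $T$ by $u^{-1}Tu$.

\mni
\emph{The homotopy.} View $\rho$ as a cocharacter of $T$ over $L$. For some $r\geq1$, decompose every $v_\alpha\in V_\alpha$ as $\sum_{j=0}^rv_\alpha^{(j)}$, where $\rho$ acts on $v_\alpha^{(j)}$ with weight $\langle\omega_\alpha,\rho\rangle-j$. Then $v_\alpha^{(0)}$ is the highest weight component, and the projections $v_\alpha\mapsto v_\alpha^{(j)}$ are compatible with $\Gamma$. Choose a nonconstant $a\in\kp[t]$ such that $a$ times the matrix of each projection is integral over $\kp[t]$. For $s=(s_0:s_1)\in\PP^1_\kp$ and $v\in\Phi(\nu)$, put $\Theta(s,v)_\alpha=z_\alpha$ for $\alpha\in J$, and
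$$
\Theta(s,v)_\alpha=\sum_{j=0}^r s_0^{\,j}\,(s_0+as_1)^{r-j}\,v_\alpha^{(j)}\qquad\text{for }\alpha\notin J .
$$
This vector is nonzero, because $s_0+as_1\neq0$ and $v_\alpha^{(0)}\neq0$. It differs from $s_0^rv_\alpha$ by a combination of the vectors $av_\alpha^{(j)}$ with coefficients in $\kp[t][s_0,s_1]$. So it has degree $\leq\nu'_\alpha$ for large $\nu'$, uniformly in $s$ and $v$.

If $s_0\neq0$, then $\Theta(s,v)$ determines the translate of the Borel subgroup of $v$ by $\rho(1+as_1/s_0)\in P(L)$. If $s_0=0$, it determines $B$. In both cases it lies in $\Phi(\nu')$. The formula is homogeneous in $s$ and linear in $v_\alpha$, so it defines a morphism
$$
\Theta:\PP^1\times\Phi(\nu)\to\Phi(\nu').
$$
At $s=(1:0)$ this is the inclusion. At $s=(0:1)$ it lands in the set $\Pi$ of points of $\Phi(\nu')$ that determine $B$. This set is the product, over the orbits $I\not\subset J$, of the projective spaces of highest weight vectors in $V_I(\nu')$, and these are nonempty for large $\nu'$. The two slices induce the same map on $H^*$.
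\end{proof}

\begin{thm}\label{thm-acyclic}
For all large $N$ and all $\Gamma$-stable $J$, the space $Z_J(N\rho)$ is $p$-acyclic.
\end{thm}

\begin{proof}
For all large $N$, every degree bound $\nu$ with $N\rho\leq\nu\leq(N+1)\rho$ satisfies $\langle\alpha,\nu\rangle\geq c_0$ for all $\alpha$. Fix such an $N$ and a $\kp$-point $z$ of $Z_J(N\rho)$. For any $N'>N$, we can pass from $N\rho$ to $N'\rho$ through degree bounds satisfying these inequalities, by steps $\nu\leq\nu'$ that change the coefficients on only one orbit $I$.

If $I\subset J$, then $\Phi(\nu)=\Phi(\nu')$. Otherwise $\Phi(\nu)$ and $\Phi(\nu')$ map compatibly to the same variety, namely the fiber over $z$ of $Z_{\Delta\setminus I}(\nu)=Z_{\Delta\setminus I}(\nu')$. Both maps have $p$-acyclic fibers, by Lemma \ref{lem-fiber}. So by Lemma \ref{lem-acyclic}(i), each step induces an isomorphism on cohomology. Hence
$$
H^*(\Phi(N'\rho))\xrightarrow{\ \sim\ }H^*(\Phi(N\rho)).
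$$
For large $N'$, Lemma \ref{lem-contract} shows that the source is nonzero and that this isomorphism factors through $H^*(\Pi)=\FF_p$. Therefore $\Phi(N\rho)$ is $p$-acyclic.

So every closed fiber of $Z_\Delta(N\rho)\to Z_J(N\rho)$ is $p$-acyclic. Taking $J=\emptyset$ shows that $Z_\Delta(N\rho)$ is $p$-acyclic, and Lemma \ref{lem-acyclic}(i) gives the same for $Z_J(N\rho)$.
\end{proof}

\begin{cor}\label{cor-hom}
Under Hypothesis \ref{hyp-hom}, $X$ has a $k$-point.
\end{cor}

\begin{proof}
The group $\Gamma_k/\Gamma=\Gal(\kp/F)$ acts semilinearly on $\bigoplus_{I\subset J_0}V_I(N\rho)$ by $(\gamma v)_{\gamma\alpha}=\gamma(v_\alpha)$, permuting the summands. By \eqref{eq-equiv}, it preserves $Z_{J_0}(N\rho)$, and the map from $\kp$-points of this space to $X(L)$ is equivariant. So $Z_{J_0}(N\rho)$ descends to a projective $F$-scheme whose $F$-points give $k$-points of $X$. For large $N$ there is an $F$-point, by Theorem \ref{thm-acyclic} and Lemma \ref{lem-acyclic}(iii).
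\end{proof}

\subsection{Complete Intersections}

\begin{prop}\cite{Lang52}\label{prop-Lang}
Forms of positive degrees $d_1,\dots,d_b$ on $\PP^n_k$ with $\sum d_j^2\leq n$ have a common zero in $\PP^n(k)$.
\end{prop}

\begin{proof}
Let $e=[k:F(t)]$, and let the $n+1$ variables range over the elements of $k$ of degree $\leq N$. By Riemann--Roch this gives at least $(n+1)eN-c$ unknowns over $F$, with $c$ independent of $N$. The $j$-th form takes values in an $F$-space of dimension at most $d_jeN+c$, so it imposes that many equations of degree $d_j$. For large $N$ the sum of the degrees is less than the number of unknowns. Apply Lemma \ref{lem-acyclic}(ii) and (iii).
\end{proof}

\subsection{Hypersurfaces in Grassmannians}

\begin{prop}\label{prop-Grass}
Let $A$ be a form of $\Gr(\ell,m)$ with a universal torsor, where $m\neq2\ell$. If $m>\ell d^2$, then every hypersurface $X\subset A$ of Pl\"ucker degree $d$ has a $k$-point.
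\end{prop}

\begin{proof}
Since $m\neq2\ell$, the automorphism group of $\Gr(\ell,m)$ is $\mathrm{PGL}_m$. So $A$ is the variety of right ideals of reduced dimension $\ell$ in $\operatorname{End}_D(D^r)$, where $D$ is a central division algebra of degree $e$ and $m=er$. Its $k$-points are the $D$-subspaces of $D^r$ of dimension $s=\ell/e$. By Corollary \ref{cor-hom} there is one, so $e$ divides $\ell$.

Regard $D^{r-s+1}$ as an affine space over $k$, and consider the rational map to $A$ given by $w\mapsto D^{s-1}\oplus wD$. Over $k_s$, the vector $w$ is a matrix of size $(m-\ell+e)\times e$, and the nonzero Pl\"ucker coordinates of its image are its $e\times e$ minors, up to sign. The map is defined where $w$ has rank $e$. That open set contains every nonzero $k$-point, and its complement has codimension $m-\ell+1\geq2$.

Hence the inverse image of $X$ is cut out by a form of degree $de$, possibly zero. The form is unique up to a scalar, so we may take it over $k$. Since $e\leq\ell$,
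$$
r-s+1=\frac{m-\ell}{e}+1\geq\frac m\ell>d^2 .
$$
So the form has $e^2(r-s+1)>(de)^2$ variables. By Proposition \ref{prop-Lang} it has a nonzero $k$-rational zero, and this maps to a point of $X(k)$.
\end{proof}

\section{Integral Extensions}\label{sec-ext}

\mni
We lift the homogeneous ambient space, remove its bad fibers by a ramified cover of the base curve that does not affect $\eta$, and then lift the equations generally. The cover replaces the geometric invariant theory in \cite{SX}. The choice of equations is a Bertini argument, as it is there.

\begin{notat}
Let $\varpi$ be a uniformizer of $R$. Let $\Lambda$ be the finite \'etale local extension, with residue field $k$, of the Henselization of $R[t]_{(\varpi)}$. Its fraction field is algebraic over $K(t)$. For a subfield $E$ that is finite over $K(t)$, put $\Lambda_E=\Lambda\cap E$. This is a DVR with uniformizer $\varpi$, and $\Lambda$ is the filtered union of these rings. We always take $E$ large enough that $\Lambda_E$ has residue field $k$. Let $C_R$ be the normalization of $\PP^1_R$ in $E$.
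\end{notat}

\mni
The scheme $C_R$ satisfies Definition \ref{defn-ext}(1). Indeed, it is finite over $\PP^1_R$, so it is projective and flat over $R$. The curve $C_K$ is normal, hence smooth. The ring $\Lambda_E$ is the local ring at a generic point $\eta$ of $C_F$, and $C_R$ is smooth there because $\Lambda_E/\varpi=k$ and $F$ is perfect. A finite extension of $K$ inside $E$ is unramified with residue field $F$, so it equals $K$, as $R$ is Henselian. Thus the geometric fibers are connected, by Zariski's connectedness theorem.

\begin{lem}\label{lem-good}
Let $A_E$ be a variety of parabolic subgroups of a semisimple $E$-group. After enlarging $E$ inside $\operatorname{Frac}\Lambda$, it is the generic fiber of a smooth projective morphism $A_K\to C_K$ with homogeneous geometric fibers.
\end{lem}

\begin{proof}
Such a family exists outside a finite set $S\subset C_K$. Let $E_1=E[y]/(g)$ be a finite extension that splits the group, with $g$ monic of degree $N$. By weak approximation, choose a monic $g'\in\Lambda_E[y]$ of degree $N$ that is close to $g$ at every $s\in S$ and is congruent to $y^{N-1}(y-1)$ modulo $\varpi$. By Hensel's lemma, $g'$ has a root $\xi\in\Lambda$. By Krasner's lemma, $\widehat E_s[y]/(g')\cong\widehat E_s\otimes_EE_1$ for $s\in S$. So every completion of $E(\xi)$ above $S$ contains $E_1$.

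Replace $E$ by $E(\xi)$, and $S$ by its inverse image. Now the group is split over each $\widehat E_s$, so $A_E$ extends to a constant family over $\widehat\OO_s$. This extension gives a lattice in $H^0(A_E,\omega^{-1})\otimes\widehat E_s$. Use these lattices to extend the direct image of $\omega^{-1}$ from $C_K\setminus S$ to a vector bundle on $C_K$. Let $A_K$ be the closure of $A_E$ in the associated projective bundle. Closure commutes with the flat base change to $\widehat\OO_s$, so $A_K$ is constant over $\widehat\OO_s$.
\end{proof}

\begin{prop}\label{prop-ext}
Under the hypotheses of Theorem \ref{thm-main}, the required integral extension exists.
\end{prop}

\begin{proof}
\emph{Lifting the ambient space.} Put $A=\PP^n$ in Case 1, put $A=X$ and $b=0$ in Cases 2 and 3, and put $b=1$ and $d_1=d$ in Case 4. By Corollary \ref{cor-hom}, $A=G/P$ for a parabolic $k$-subgroup $P$. The group $G$ lifts to a semisimple group scheme over the Henselian ring $\Lambda$, \cite[XXIV.1.21]{SGA3}. The subgroup $P$ lifts as well, because the scheme of parabolic subgroups is smooth, \cite[XXVI.3]{SGA3}. Hence $A$ lifts to a smooth projective $\Lambda$-scheme $\mc A$ with a section.

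In Cases 1 and 4, the section ensures that $\OO(1)$ exists on $\mc A$. The equations $f_j\in H^0(A,\OO(d_j))$ of $X$ lift, since $H^1(A,\OO(d_j))=0$. In these cases $\dim X\geq4$, except for a quadric threefold in Case 1. For that exception, let $\mc A$ instead be a quadric over $\Lambda$ that lifts $X$ and has smooth generic fiber, and put $b=0$.

For large $E$, all these data are defined over $\Lambda_E$. Enlarge $E$ again and let $\pi:A_K\to C_K$ be given by Lemma \ref{lem-good}. Its geometric fibers are smooth and rational in characteristic $0$, so it satisfies the acyclic hypothesis. In Cases 2 and 3 the $E$-point extends to a section of $\pi$, so there is a universal torsor. In Cases 1 and 4, $\OO(1)$ extends to the regular scheme $A_K$ and generates the Picard group of each geometric fiber, so it gives a universal torsor. If $b=0$, put $X_K=A_K$ and $\mc X=\mc A$.

\mni
\emph{Lifting the equations.} Suppose that $b>0$, and let $a=\dim A$. Choose a divisor $D$ on $C_K$ so large that each $\OO(d_j)\otimes\pi^*\OO(D)$ is very ample on $A_K$ and has the chosen lift of $f_j$ as a global section. Consider the $K$-vector space of $b$-tuples of sections of these sheaves. The tuples that are integral over $\Lambda_E$ and reduce to $(f_j)$ include a coset of a full $R$-lattice, so they are Zariski dense. Choose a general one. Let $X_K\subset A_K$ and $\mc X\subset\mc A$ be its zero schemes. Since $(f_j)$ is a regular sequence, $\mc X$ is flat over $\Lambda_E$, with closed fiber $X$.

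At a given point of $A_K$, the condition that all $b$ sections vanish and have dependent vertical differentials has codimension $b+(a-b+1)=\dim A_K$. So for our general tuple it holds at only finitely many points. Thus every geometric fiber of $X_K\to C_K$ is a complete intersection of dimension $a-b\geq4$ with isolated singularities, and the morphism is flat. By the Lefschetz theorems, \cite[XII.3]{SGA2}, each such fiber is connected and simply connected, with Picard group generated by $\OO(1)$. It is normal, hence integral. The Koszul complex and Kodaira vanishing on the ambient fiber give $h^1(\OO)=h^2(\OO)=0$. So the acyclic hypothesis holds, and $\OO(1)$ gives a universal torsor.

\mni
\emph{Gluing.} The families $X_K\to C_K$ and $\mc X\to\Spec\Lambda_E$ have the same generic fiber. They are compatibly polarized, by $\OO(1)$ in Cases 1 and 4 and by the anticanonical sheaf otherwise. After spreading out $\mc X$, they glue to a projective scheme over an open subset of $C_R$ containing $C_K$ and $\eta$. Let $X_R$ be any projective closure over $C_R$.
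\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The $k$-point is given by Proposition \ref{prop-Lang} in Case 1, and by Corollary \ref{cor-hom} in Cases 2 and 3. In Case 4 we have $(3\ell-1)d^2-d\geq\ell d^2$, so $m>\ell d^2+4\ell$ and Proposition \ref{prop-Grass} applies. The integral extension is given by Proposition \ref{prop-ext}.
\end{proof}

\begin{rmk}
Starr and Xu obtain their points from a conditional criterion, \cite[Theorem 2.15]{SX}, which applies to any integral extension that has an ``Abel sequence''. Nothing above uses it, and we claim no new proof of it. Their deduction runs as follows. The sections with a given general Abel image have a smooth, projective, rationally connected model $W\subset\PP^N_K$ that maps to the Hilbert scheme. The closure of the graph in $\PP^N_R\times\operatorname{Hilb}_{X_R/R}$ has an $F$-point, because every flat projective model of such a $W$ has one, \cite[Corollary 1.2]{Esnault}. The corresponding curve is the flat limit of one of these sections, defined over a finite extension of $K$. That section extends across the points above $\eta$, so the curve is a section over $\eta$. The long part of their proof of Theorem \ref{thm-main} is the construction of Abel sequences in \cite{dJHS}, \cite{Zhu}, \cite{DeLand} and \cite{Findley}. Section \ref{sec-points} replaces both that construction and the criterion.
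\end{rmk}

\end{document}
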